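\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\od}{\overset{d}{=}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the recurrence of contractive autoregressive processes without sign restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X_n=A_nX_{n-1}+Y_n$ be a contractive autoregressive process in $\mr^d$ whose innovations may have infinite logarithmic moment. The known recurrence criteria assume that all entries of $A_n$ and $Y_n$ are nonnegative, so that large terms cannot cancel. We remove this restriction. For any nonrandom matrix $A$ of spectral radius less than one, we show that recurrence is equivalent to the divergence of $\sum_n\prod_{k<n}\mmp\{|A^kY|\leq b\}$, provided that the probabilities $\mmp\{|A^kY|>b\}$ are square summable or the law of $Y$ is unimodal about the origin. The exponent two is optimal: beyond it, attaching random signs to the innovations can make a transient process recurrent, which cannot happen in continuous time. For invertible random matrices which have a small moment and are independent of the innovations, we find the exact order of $\mmp\{|X_n|\leq r\}$, and hence a recurrence criterion, whenever $\log^+|Y|$ has a finite moment of order larger than $3/4$. No irreducibility is assumed. The proof combines the replacement of a shot noise by a nonrandom centering, an idea taken from the theory of the Bernoulli sieve, with a small ball inequality which controls cancellation.
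\end{abstract}

\section{Introduction}

Let $(A_k,Y_k)_{k\in\mn}$ be independent copies of a pair $(A,Y)$ formed by a real $d\times d$ matrix and a vector in $\mr^d$. The {\it autoregressive process}, also called a random difference equation or an affine recursion, is the Markov chain
$$X_0:=0, \ \ X_n:=A_nX_{n-1}+Y_n, \ \ n\in\mn.$$
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm, and consider the {\it contractive} case, in which $\|A_n\cdots A_1\|\to 0$ a.s. The chain is then either {\it recurrent}, that is, $\liminf_n |X_n|<\infty$ a.s., or {\it transient}, that is, $|X_n|\to\infty$ a.s. It is recurrent if and only if $\sum_n\mmp\{|X_n|\leq r\}=\infty$ for some $r>0$ (Lemma \ref{dich}).

The problem of determining the type of the chain from the law of $(A,Y)$ has been studied for several decades; the introduction of \cite{Zer} gives its history. With the notation
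$$q(x):=\mmp\{\log|Y|>x\}, \ \ x\in\mr,$$
the earlier results can be summarized as follows.

\noindent {\sc Case $\me\log^+|Y|<\infty$}: If $\me\log^+\|A\|<\infty$ and the top Lyapunov exponent is negative, the chain has a stationary law \cite{BP} and is recurrent. For $d=1$ the exact conditions for stationarity were found in \cite{GM}.

\noindent {\sc Case $d=1$, $A>0$, $Y\geq 0$}: Let $\lambda:=-\me\log A\in(0,\infty)$. The chain is recurrent if $\limsup_{x\to\infty} xq(x)<\lambda$ and transient if $\liminf_{x\to\infty} xq(x)>\lambda$. This is due to Kellerer \cite{Kel} for nonrandom $A$ (see also \cite{ZG}) and to Alsmeyer, Buraczewski and Iksanov \cite{ABI} in general.

\noindent {\sc Case $d\geq 1$, nonnegative entries}: Let $-\lambda<0$ be the top Lyapunov exponent. Zerner \cite{Zer} proved that recurrence is equivalent to $\sum_n\prod_{k\leq n}\mmp\{|Y|\leq be^{\lambda k}\}=\infty$ for large $b$. His result covers primitive nonrandom $A$ with arbitrary $Y$. It also covers bounded and uniformly primitive random $A$ if $q(x)=O(x^{-\beta})$ for some $\beta>2/3$ or $\liminf_{x\to\infty} xq(x)>\lambda$.

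\noindent {\sc Case of continuous time}: For processes of Ornstein--Uhlenbeck type with a nonrandom drift matrix there is a criterion free of sign restrictions. It was obtained by Shiga \cite{Shi} for $d=1$ and, after \cite{SWY}, by Watanabe \cite{Wat} for all $d$. In dimension one it depends only on the absolute values of the jumps.

The critical case of a zero Lyapunov exponent is of a different nature, and we refer to \cite{AI, ABP, BBE} for it.

The present paper treats discrete time without sign restrictions. As far as we know, no criterion was available in this setting, even for $X_n=X_{n-1}/2+Y_n$ with real $Y_n$. To see the difficulty, set $\Pi_0:={\rm Id}$ and $\Pi_k:=A_1\cdots A_k$. Reversing the order of the pairs gives
\begin{equation}\label{dual}
X_n\ \od\ \sum_{k=0}^{n-1}\Pi_kY_{k+1}.
\end{equation}
If everything is nonnegative, the sum dominates each of its terms, and the proofs of transience in discrete time cited above rest on this. With signs, large terms may cancel. Furthermore, for a general matrix the size of $\Pi_ky$ depends on the direction of $y$.

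We begin with a nonrandom matrix, which may be singular. The notation $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from zero and infinity.

\begin{thm}\label{const}
Let $A$ be a nonrandom matrix with spectral radius less than one. Fix $b>0$ so large that $p_k:=\mmp\{|A^kY|>b\}\leq 1/2$ for all $k\in\mn_0$, and set $u_n:=\prod_{k=0}^{n-1}(1-p_k)$. The following holds for all sufficiently large $r$.
\newline {\rm (a)} Whatever the law of $Y$, we have $\mmp\{|X_n|\leq r\}\geq u_n/2$, and $\mmp\{|X_n|\leq r\}=O(u_n^{1-\varepsilon})$ for every $\varepsilon>0$.
\newline {\rm (b)} Assume one of the following two conditions:
\newline {\rm (b1)} $\sum_k p_k^2<\infty$;
\newline {\rm (b2)} $Y\od \zeta Y^\prime$, where $\zeta$ is a real random variable independent of the vector $Y^\prime$, $\me|\log|\zeta||<\infty$, and $|\me e^{{\rm i}s\zeta}|=O(|s|^{-\theta})$ as $|s|\to\infty$ for some $\theta>0$.
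\newline Then $\mmp\{|X_n|\leq r\}\asymp u_n$. In particular, $(X_n)$ is recurrent if and only if
\begin{equation}\label{crit1}
\sum_{n\geq 1}\prod_{k=0}^{n-1}\mmp\{|A^kY|\leq b\}=\infty.
\end{equation}
\end{thm}

Condition (b1) holds if $\me(\log^+|Y|)^{1/2}<\infty$. Condition (b2) places no restriction on the tails. Taking for $\zeta$ a power of a uniform variable, we see that it includes every law which is unimodal (star unimodal if $d\geq 2$) about the origin.

For random matrices we assume that $A$ is a.s.\ invertible and
\begin{equation}\label{mom}
\me\|A\|^\delta+\me\|A^{-1}\|^\delta<\infty \ \ \text{for some} \ \delta>0.
\end{equation}
By a theorem of Furstenberg and Kifer \cite{FK} and Hennion \cite{Hen}, there are then nonrandom subspaces $\mr^d=F_1\supsetneq\ldots\supsetneq F_h\supsetneq F_{h+1}=\{0\}$, a.s.\ invariant under $A$, and real numbers $\lambda_1<\ldots<\lambda_h$ such that
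\begin{equation}\label{fk}
\lim_{k\to\infty}k^{-1}\log|A_k\cdots A_1y|=-\lambda_i \ \ \text{a.s., for each} \ y\in F_i\setminus F_{i+1}.
\end{equation}
The top Lyapunov exponent is $-\lambda_1$. When $\lambda_1>0$ we put
$$T(y):=\max_{1\leq i\leq h}{\log^+\dist(y,F_{i+1})\over\lambda_i}, \ \ y\in\mr^d, \ \ \text{and} \ \ T:=T(Y).$$
Thus $T(y)$ is approximately the number of steps needed to bring $y$ into the unit ball.

\begin{thm}\label{rand}
Let $A$ and $Y$ be independent, and suppose that \eqref{mom} holds and $\lambda_1>0$.
\newline {\rm (a)} If $\me(\log^+|Y|)^\beta<\infty$ for some $\beta>3/4$, then, for all sufficiently large $r$,
$$\mmp\{|X_n|\leq r\}\ \asymp\ \exp\big(-\me(T\wedge n)\big).$$
In particular, $(X_n)$ is recurrent if and only if
\begin{equation}\label{crit2}
\sum_{n\geq 1}\exp\big(-\me(T\wedge n)\big)=\infty.
\end{equation}
{\rm (b)} If $\liminf_{x\to\infty}x\,\mmp\{T>x\}>1$, then \eqref{crit2} fails and $(X_n)$ is transient.
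\end{thm}

The two parts together show that \eqref{crit2} is necessary and sufficient whenever the tail of $T$ varies regularly, with any index. The last theorem shows that for completely arbitrary innovations no criterion in terms of the norms $|\Pi_kY|$ can exist. Hence the theorem of Shiga and Watanabe does not extend to discrete time in full generality.

\begin{thm}\label{sign}
Let $d=1$ and $A=a\in(0,1)$. There is a positive random variable $Q$ with $\mmp\{\log Q>x\}=O(x^{-1/2})$ such that $(X_n)$ is transient for $Y=Q$ and recurrent for $Y=\sigma Q$, where $\sigma$ is a symmetric random sign independent of $Q$. Consequently, the exponent $2$ in condition {\rm (b1)} cannot be replaced by a larger one.
\end{thm}

\begin{rem}
If $A$ has no nontrivial nonrandom invariant subspace, then $h=1$ and $T=\lambda_1^{-1}\log^+|Y|$. For instance, when $q(x)=\lambda_1/x+c/(x\log x)$ for large $x$, the chain is recurrent if and only if $c\leq\lambda_1$. In general the top exponent does not determine the answer. Let $A={\rm diag}(e^{-\lambda_1},e^{-\lambda_2})$, and let $Y=(Y^{(1)},Y^{(2)})$ take values in the union of the coordinate axes, with $\mmp\{\log|Y^{(i)}|>x\}=c_i/x$ for large $x$. Then the chain is recurrent if and only if $c_1/\lambda_1+c_2/\lambda_2\leq 1$.
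\end{rem}

\begin{rem}
Theorem \ref{rand} leaves out dependent $A$ and $Y$, singular random matrices, and tails so irregular that neither of its parts applies. In particular, it does not contain the results of \cite{ABI, Zer} on nonnegative chains, where dependence is allowed. By Theorem \ref{sign}, the number $3/4$ cannot be replaced by a number smaller than $1/2$. We conjecture that $1/2$ is the correct value.
\end{rem}

Our approach comes from Iksanov's study \cite{Iks} of the number of empty boxes in the Bernoulli sieve and the number of busy servers in an infinite-server queue. There the count is first centered by a conditional mean, which is a renewal shot noise. That shot noise is then replaced by a nonrandom function, and the error is bounded by integrating the fluctuations of the renewal counting process against the law of the marks. Here the relevant count is the number of large terms in \eqref{dual}. Its conditional mean given the matrices is the integral of the counting process $y\mapsto\#\{k<n:|\Pi_ky|>1\}$ against the law of $Y$, and $\me(T\wedge n)$ is the nonrandom centering. Since we estimate probabilities of rare events, the error has to be controlled through exponential moments. We also need an inequality which bounds $\mmp\{|X_n|\leq r\}$ by the conditional mean in spite of cancellation.

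That inequality is Theorem \ref{ball} in Section \ref{sb}, where Theorem \ref{const} is deduced from it. Theorems \ref{rand} and \ref{sign} are proved in Sections \ref{pr} and \ref{ex}. The Appendix contains the recurrence dichotomy and two estimates for products of random matrices. The letters $c$ and $C$ denote positive constants which may change from line to line and never depend on $n$.

\section{Small ball probabilities for sums with rare large terms}\label{sb}

\subsection{Definitions}

Let $V_0,\ldots,V_{n-1}$ be independent random vectors in $\mr^d$ with laws $\mu_0,\ldots,\mu_{n-1}$. Set
$$Z:=V_0+\ldots+V_{n-1}, \ \ p_k:=\mmp\{|V_k|>1\}, \ \ \kappa:=\sum_{k<n}\me|V_k|1_{\{|V_k|\leq 1\}}.$$
For each $k$ let $\nu_k$ be any measure which satisfies $\nu_k\leq\mu_k$ and is concentrated on $\{v:|v|\geq e^2\}$. Its total mass is denoted by $\|\nu_k\|$. Finally, put
$$I_j:=\{v\in\mr^d: e^j\leq|v|<e^{j+1}\}, \ \ \Lambda_j:=\sum_{k<n}\nu_k(I_j), \ \ j\in\mn_0.$$
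We will use Esseen's inequality (\cite{Ess}, see also Lemma 7.17 in \cite{TV}): for every random vector $Z$ and $r>0$,
\begin{equation}\label{ess}
\mmp\{|Z|\leq r\}\leq C\int_{|t|\leq 1}\big|\me e^{{\rm i}\langle t,Z\rangle}\big|{\rm d}t,
\end{equation}
where $C$ depends only on $d$ and $r$.

\subsection{The two bounds}

Part (a) below is the argument used in \cite{Zer}. In part (b) it is essential that the leading sum enters with coefficient exactly one. The effect of cancellation is confined to the quadratic term.

\begin{thm}\label{ball}
{\rm (a)} If $p_k\leq 1/2$ for all $k$, then $\mmp\{|Z|\leq 4\kappa\}\geq {1\over 2}\prod_{k<n}(1-p_k)$.
\newline {\rm (b)} For every $r>0$, with $C$ depending only on $d$ and $r$,
$$\mmp\{|Z|\leq r\}\leq C\exp\bigg(-\sum_{k<n}(1-p_k)\|\nu_k\|+\sum_{j\geq 2}\Lambda_j^2\bigg).$$
\end{thm}

\begin{proof}
(a) Conditionally on the event that $|V_k|\leq 1$ for all $k$, the mean of $\sum_k|V_k|$ is at most $2\kappa$. It remains to apply Markov's inequality.

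(b) Let $\varphi_k$ be the characteristic function of $V_k$. The measures $\nu_k({\rm d}v)1_{\{|w|\leq 1\}}\mu_k({\rm d}w)$ and $1_{\{|v|\leq 1\}}\mu_k({\rm d}v)\nu_k({\rm d}w)$ are mutually singular, and each is dominated by $\mu_k\otimes\mu_k$. Hence
$$1-|\varphi_k(t)|^2\geq 2\int\!\!\int_{|w|\leq 1}\big(1-\cos\langle t,v-w\rangle\big)\mu_k({\rm d}w)\nu_k({\rm d}v).$$
Since $x\leq\exp(-(1-x^2)/2)$ for $x\geq 0$, we obtain
\begin{equation}\label{split}
\prod_{k<n}|\varphi_k(t)|\leq\exp\bigg(-\sum_{k<n}(1-p_k)\|\nu_k\|+\sum_{j\geq 2}G_j(t)\bigg),
\end{equation}
where
$$G_j(t):=\sum_{k<n}\int_{I_j}\int_{|w|\leq 1}\cos\langle t,v-w\rangle\,\mu_k({\rm d}w)\nu_k({\rm d}v).$$
Note that $|G_j|\leq\Lambda_j$ and $\sum_j\Lambda_j\leq n$.

Let $\xi$ be a random vector with the Fej\'{e}r density $\prod_{i=1}^d(1-\cos (\alpha t_i))/(\pi\alpha t_i^2)$, where $\alpha:=d^{-1/2}$. This density is bounded away from zero on the unit ball, and $\me\cos\langle\xi,z\rangle=0$ for $|z|>1$. By \eqref{ess} and \eqref{split}, it suffices to prove that
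\begin{equation}\label{goal}
\me\exp\bigg(\sum_{j\geq 2}G_j(\xi)\bigg)\leq\exp\bigg(\sum_{j\geq 2}\Lambda_j^2\bigg).
\end{equation}

We use lacunarity as in the theory of Riesz products. Let $2\leq j_1<\ldots<j_m$ have the same parity. The product $G_{j_1}(t)\cdots G_{j_m}(t)$ is an integral, with respect to a finite measure, of functions $\cos\langle t,z\rangle$ with
$$|z|\geq e^{j_m}-1-\sum_{i<m}(e^{j_i+1}+1)\geq e^{j_m}\bigg(1-{(1+e^{-3})e^{-1}\over 1-e^{-2}}\bigg)-1\geq {e^2\over 2}-1>1.$$
Therefore $\me\, G_{j_1}(\xi)\cdots G_{j_m}(\xi)=0$. This is the only property of martingale differences needed for Azuma's argument \cite{Az}. Indeed, omitting the indices with $\Lambda_j=0$, convexity gives
$$e^{2G_j}\leq\cosh(2\Lambda_j)+G_j\,{\sinh(2\Lambda_j)\over\Lambda_j}.$$
Multiply these inequalities over a finite set $J$ of indices of the same parity, expand the product and take expectations. The result is
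$$\me\exp\bigg(2\sum_{j\in J}G_j(\xi)\bigg)\leq\prod_{j\in J}\cosh(2\Lambda_j)\leq\exp\bigg(2\sum_{j\in J}\Lambda_j^2\bigg).$$
By bounded convergence, the same holds for the set of all even indices and for the set of all odd indices. The Cauchy--Schwarz inequality now yields \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{const}}

Replacing $Y$ by $Y/b$, we may assume that $b=1$. We apply Theorem \ref{ball} to $V_k:=A^kY_{k+1}$, so that $Z\od X_n$. Put $K:=\sup_{i\geq 0}\|A^i\|$ and choose $m\in\mn$ such that $\|A^i\|<e^{-1}$ for all $i\geq m$. Then
\begin{equation}\label{occ}
\#\{k\in\mn_0: e^x\leq|A^ky|\leq e^{x+1}\}\leq m1_{\{K|y|\geq e^x\}}, \ \ y\in\mr^d, \ x\in\mr.
\end{equation}
In particular, $\kappa\leq m\sum_{j\geq 0}e^{-j}\leq 2m$. By Theorem \ref{ball}(a), $\mmp\{|X_n|\leq r\}\geq u_n/2$ for $r\geq 8m$. Only the upper bounds remain to be proved.

Let $\nu_k:=0$ for $k<d$, and let $\nu_k$ be the restriction of $\mu_k$ to $\{|v|\geq e^2\}$ for $k\geq d$. By \eqref{occ},
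$$\sum_{k<n}(p_k-\|\nu_k\|)\leq d+2m \ \ \text{and} \ \ \Lambda_j\leq\omega_j:=m\,\mmp\{K|A^dY|\geq e^j\}.$$
Since $1-p\geq e^{-p-p^2}$ for $p\in[0,1/2]$, Theorem \ref{ball}(b) gives
\begin{equation}\label{up}
\mmp\{|X_n|\leq r\}\leq Cu_n\exp\bigg(2\sum_{k<n}p_k^2+\sum_{j\geq 2}\Lambda_j^2\bigg).
\end{equation}

\noindent {\sc Part (a)}. We have $p_k\to 0$, $\omega_j\to 0$ and $\sum_j\Lambda_j\leq\sum_{k<n}p_k\leq-\log u_n$. Hence, for every $\varepsilon>0$, the exponent in \eqref{up} is at most $C-\varepsilon\log u_n$.

\noindent {\sc Case (b1)}. The matrix $A$ acts bijectively on the range of $A^d$. So there is $c_0>0$ such that $|A^{d+i}y|\geq e^{-c_0i}|A^dy|$ for all $y$ and $i\geq 0$. If $j>2\log K$ and $i=\lfloor j/(2c_0)\rfloor$, then $K|A^dY|\geq e^j$ implies $|A^{d+i}Y|>1$, whence $\omega_j\leq mp_{d+i}$. Thus $\sum_j\omega_j^2<\infty$, and the exponent in \eqref{up} is bounded.

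\noindent {\sc Case (b2)}. We may assume that $\theta<1$. Put $g(s):=|\me e^{{\rm i}s\zeta}|$ and $p_k^\prime:=\mmp\{|A^kY^\prime|>1\}$. By \eqref{occ},
$$\sum_{k\geq 0}|p_k-p^\prime_k|\leq m\big(1+\me|\log|\zeta||\big)<\infty.$$
Choose $k_0$ such that $p_k^\prime\leq 1/2$ for $k\geq k_0$. Then $\prod_{k_0\leq k<n}(1-p_k^\prime)\leq Cu_n$. Conditioning on $Y^\prime$ shows that
$$|\varphi_k(t)|\leq 1-p_k^\prime+\me\, g(\langle t,A^kY^\prime\rangle)1_{\{|A^kY^\prime|>1\}}.$$
Consequently,
$$\prod_{k<n}|\varphi_k(t)|\leq Cu_n\exp\bigg(2\sum_{j\geq 0}H_j(t)\bigg), \ \ \text{where} \ \ H_j(t):=\sum_{k\geq 0}\me\, g(\langle t,A^kY^\prime\rangle)1_{\{A^kY^\prime\in I_j\}}.$$
By \eqref{occ}, $\sup_tH_j(t)\leq m\,\mmp\{K|Y^\prime|\geq e^j\}\to 0$ as $j\to\infty$. Also, $\int_{|t|\leq 1}H_j(t){\rm d}t\leq Ce^{-\theta j}$, because $\int_{|t|\leq 1}|\langle t,v\rangle|^{-\theta}{\rm d}t=C|v|^{-\theta}$.

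Let $J(t)$ be the supremum of those $j$ for which $H_j(t)>e^{-\theta j/2}$, and $J(t):=0$ if there are none. By Markov's inequality, the set $\{|t|\leq 1:J(t)\geq i\}$ has Lebesgue measure at most $Ce^{-\theta i/2}$. On the other hand, $\sum_jH_j(t)\leq C+\theta J(t)/8$. So $\exp(2\sum_jH_j)$ is integrable over the unit ball, and \eqref{ess} gives $\mmp\{|X_n|\leq r\}\leq Cu_n$.

In both cases criterion \eqref{crit1} follows from Lemma \ref{dich}. \qed

\section{Proof of Theorem \ref{rand}}\label{pr}

We call the sequence $\mathcal{A}:=(A_k)_{k\in\mn}$ the environment, and take $Y$ independent of it. The symbols $\mmp_\ast$ and $\me_\ast$ stand for conditional probability and expectation given $\mathcal{A}$. Under $\mmp_\ast$ the vectors $V_k:=\Pi_kY_{k+1}$ are independent, so Theorem \ref{ball} applies to $Z_n:=V_0+\ldots+V_{n-1}$. Unconditionally, $Z_n\od X_n$. The quantity to be replaced by $\me(T\wedge n)$ is the shot noise
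\begin{equation}\label{shot}
\sum_{k<n}\mmp_\ast\{|V_k|>1\}=\me_\ast\#\{k<n:|\Pi_kY|>1\}.
\end{equation}

\noindent {\sc Step 1}. In this step we estimate the fluctuations of $\log|\Pi_ky|$, uniformly in $y$.

Consider a family of random variables $\xi$ which depend on $N\in\mn$ and possibly on further parameters. We call it {\it moderate} if
$$\mmp\{|\xi|>t\}\leq CN^Ce^{-ct^2/N} \ \ \text{for} \ 0<t\leq N,$$
with $c$ and $C$ independent of $N$ and of the parameters. This property is preserved under multiplication by a constant, under addition, and under taking the maximum of the absolute values of polynomially many (in $N$) members of a family. Variables with a uniformly bounded exponential moment are moderate, and so is $\log N$. By Bernstein's inequality, so are sums of at most $N$ martingale differences $\eta_i$ whose conditional moments $\me(e^{s|\eta_i|}\,|\,\text{past})$ are bounded by a constant for some fixed $s>0$. Finally, if $\xi$ is moderate and $0\leq\xi\leq N$, then for each $\theta>1/2$
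\begin{equation}\label{expm}
\me\exp(\xi/N^\theta)\leq e+CN^C\int_1^\infty \exp\big(s-cs^2N^{2\theta-1}\big){\rm d}s,
\end{equation}
and the right-hand side is bounded in $N$.

For $y\neq 0$ define
$$f_y(x):=\max_{1\leq i\leq h}\big(\log\dist(y,F_{i+1})-\lambda_ix\big), \ \ x\geq 0.$$
Then $f_y(x)-f_y(x^\prime)\geq\lambda_1(x^\prime-x)$ for $x\leq x^\prime$, and $T(y)=\min\{x\geq 0:f_y(x)\leq 0\}$. In particular,
\begin{equation}\label{slope}
f_y(x)\geq\lambda_1(T(y)-x) \ \text{for} \ x<T(y), \ \ \ f_y(x)\leq-\lambda_1(x-T(y)) \ \text{for} \ x\geq T(y).
\end{equation}
Note also that $T(y)\leq\lambda_1^{-1}\log^+|y|$.

\begin{lemma}\label{prof}
The variables $\log\|\Pi_k\|+\lambda_1k$ and $\log|\Pi_ky|-f_y(k)$, where $0\leq k\leq N$ and $y\neq 0$, are moderate.
\end{lemma}

\begin{proof}
The first assertion is part of Lemma \ref{norm}. For the second, write $y=y_1+\ldots+y_h$ with $y_i\in F_i\cap F_{i+1}^\perp$. Since $|y_i|\leq\dist(y,F_{i+1})$,
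$$|\Pi_ky|\leq\sum_{i=1}^h\big\|\Pi_k|_{F_i}\big\|\,\dist(y,F_{i+1}).$$
By \eqref{fk}, the top exponent of $A|_{F_i}$ is $-\lambda_i$. Lemma \ref{norm}, applied to these restrictions, shows that the positive part of $\log|\Pi_ky|-f_y(k)$ is moderate.

For the negative part, fix $i$ and consider the action of $A$ on $\mr^d/F_{i+1}$ with the quotient norm $\dist(\cdot,F_{i+1})$. This action satisfies \eqref{mom}. We claim that every nonzero vector of the quotient has growth rate at least $-\lambda_i$. For $i=h$ this is \eqref{fk}. For $i<h$, let $F/F_{i+1}$ be the smallest nonzero space in the Furstenberg--Kifer filtration of the quotient. The corresponding rate $\alpha$ is both the least growth rate in the quotient and the top exponent on $F/F_{i+1}$. By Lemma \ref{norm}, the top exponent on $F$ equals $\max(\alpha,-\lambda_{i+1})$. It is at least $-\lambda_i$, because $F$ contains a vector outside $F_{i+1}$. Hence $\alpha\geq-\lambda_i$, as claimed.

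Since $|\Pi_ky|\geq\dist(\Pi_ky,F_{i+1})$, Lemma \ref{vect} applied to the quotient shows that the positive part of $\log\dist(y,F_{i+1})-\lambda_ik-\log|\Pi_ky|$ is moderate. Taking the maximum over $i$ finishes the proof.
\end{proof}

\noindent {\sc Step 2}. Here we bound the shot noise \eqref{shot} from above and deduce the lower estimate in part (a).

\begin{lemma}\label{low}
If $\me(\log^+|Y|)^{3/4}<\infty$, then $\mmp\{|X_n|\leq r\}\geq c\exp(-\me(T\wedge n))$ for some $r,c>0$ and all $n$.
\end{lemma}

\begin{proof}
Put $R(y):=\#\{k>T(y):|\Pi_ky|>1\}$. If $k-T(y)\geq k^{3/4}$, then \eqref{slope} and Lemma \ref{prof} with $N=k$ give $\mmp\{|\Pi_ky|>1\}\leq Ck^Ce^{-c\sqrt{k}}$. The number of the remaining $k>T(y)$ is at most $C(1+T(y)^{3/4})$. Thus $\me R(Y)<\infty$. Setting $R_\ast:=1+\me_\ast R(Y)$, which is a.s.\ finite, we get
\begin{equation}\label{shotup}
\sum_{k<n}\mmp_\ast\{|V_k|>1\}\leq\me(T\wedge n)+R_\ast, \ \ n\in\mn.
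\end{equation}

By Lemma \ref{prof}, $\mmp\{\|\Pi_k\|>e^{-\lambda_1k/2}\}$ decays exponentially in $k$. Hence $S:=\sup_ke^{\lambda_1k/2}\|\Pi_k\|$ is a.s.\ finite. Choose $s\geq 1$ with $\mmp\{S\leq s\}>0$, and then $b\geq s$ with $\mmp\{|Y|>b/s\}\leq 1/2$. On the event $\{S\leq s\}$,
\begin{equation}\label{pk}
\mmp_\ast\{|V_k|>b\}\leq\min\big(1/2,\,q(\lambda_1k/2)\big), \ \ k\in\mn_0.
\end{equation}
The right-hand side is square summable, since $q(x)=O(x^{-3/4})$.

Next let $\kappa_\ast:=\sum_{k\geq 0}\me_\ast|V_k|1_{\{|V_k|\leq b\}}$. For each $k$, the vector $V_k$ has the same law as $A_k\cdots A_1Y$. By the strong Markov property at the first visit, the expected number of $k$ with $|A_k\cdots A_1Y|\in(be^{-j-1},be^{-j}]$ is at most $\sum_{i\geq 0}\mmp\{\|\Pi_i\|>e^{-1}\}<\infty$. Multiplying by $be^{-j}$ and summing over $j\geq 0$ gives $\me\kappa_\ast<\infty$.

So there is $r$ such that the event $\{S\leq s,\ R_\ast\leq r,\ 4\kappa_\ast\leq r\}$ has positive probability. On this event we apply Theorem \ref{ball}(a) to the vectors $V_k/b$. Using $1-p\geq e^{-p-p^2}$, \eqref{shotup} and \eqref{pk}, we obtain
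$$\mmp_\ast\{|Z_n|\leq r\}\geq{1\over 2}\exp\bigg(-\me(T\wedge n)-r-\sum_{k\geq 0}q^2(\lambda_1k/2)\bigg).$$
Taking expectations proves the lemma.
\end{proof}

\noindent {\sc Step 3}. This step bounds the shot noise from below and controls cancellation. To treat both parts of the theorem at once, we allow $T$ to be replaced by a smaller variable.

\begin{lemma}\label{upp}
Let $N$ be an $\mn_0$-valued random variable such that $(Y,N)$ is independent of $\mathcal{A}$, $N\leq T$ a.s., and $\me N^\beta<\infty$ for some $\beta>3/4$. Then, for every $r>0$,
$$\mmp\{|X_n|\leq r\}\leq C\exp\bigg(-\me(N\wedge n)+\sum_{k<n}q(\lambda_1k/2)\,\mmp\{N>k\}\bigg).$$
\end{lemma}

\begin{proof}
Fix $N_0\in\mn$ such that the event $E:=\{N\geq N_0\}$ satisfies $m_0:=\me N^\beta 1_E\leq 1/2$. On $E$ define
$$\Delta:=\max_{0\leq k\leq N}\max\Big(\big|\log|\Pi_kY|-f_Y(k)\big|,\ \big|\log\|\Pi_k\|+\lambda_1k\big|\Big),$$
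$$D:=\min\big(N,\ 1+(3\Delta+2)/\lambda_1\big),$$
$$\mathcal{G}:=\big\{0\leq k<N:\ |\Pi_kY|\geq e^2,\ \|\Pi_k\|\leq e^{-\lambda_1k/2}\big\}.$$
Outside $E$ put $D:=0$ and $\mathcal{G}:=\varnothing$. Let $W:=\me_\ast(DN^{1/4})$. We will apply Theorem \ref{ball}(b) under $\mmp_\ast$ with
$$\nu_k(\cdot):=\mmp_\ast\{\Pi_kY\in\cdot\,,\ k\in\mathcal{G}\}, \ \ p_k=\mmp_\ast\{|\Pi_kY|>1\}.$$

\noindent {\sc Fact 1}: $\sum_{k<n}\|\nu_k\|\geq\me(N\wedge n)-N_0-W$.

Suppose that $E$ occurs and $k<N$ does not belong to $\mathcal{G}$. By \eqref{slope}, either $\lambda_1(N-k)<\Delta+2$ or $\lambda_1k/2<\Delta$. There are at most $D$ such indices. Hence $\#(\mathcal{G}\cap[0,n))\geq N\wedge n-N_0-D$, both on $E$ and outside it. It remains to apply $\me_\ast$ and use $\me_\ast D\leq W$.

\noindent {\sc Fact 2}: $p_k\|\nu_k\|\leq q(\lambda_1k/2)\,\mmp\{N>k\}$.

We always have $\|\nu_k\|\leq\mmp\{N>k\}$. If $\nu_k\neq 0$, then $\|\Pi_k\|\leq e^{-\lambda_1k/2}$, so that $p_k\leq q(\lambda_1k/2)$.

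\noindent {\sc Fact 3}: $\sum_j\Lambda_j^2\leq W$.

Let $L_j:=\#\{k\in\mathcal{G}:\Pi_kY\in I_j\}$. If $k<k^\prime$ are both counted in $L_j$, then
$$\lambda_1(k^\prime-k)\leq f_Y(k)-f_Y(k^\prime)\leq 2\Delta+1.$$
Thus $L_j\leq D$. Since $\sum_jL_j\leq N$, we get $\sum_jL_j^2\leq DN$. Now $\Lambda_j\leq\me_\ast L_j$, and the inequalities of Minkowski and Cauchy--Schwarz give
$$\sum_j\Lambda_j^2\leq\big(\me_\ast\sqrt{DN}\big)^2\leq\me_\ast(DN^{1/4})\,\me N^{3/4}1_E\leq W.$$

\noindent {\sc Fact 4}: $\me e^{2W}<\infty$.

If $m_0=0$, then $W=0$. Otherwise put $\theta:=\beta-1/4>1/2$. For fixed values of $Y$ and $N$, the variable $D$ is moderate by Lemma \ref{prof}, and $D\leq N$. By \eqref{expm}, the mean of $\exp(D/N^\theta)$ over the environment is bounded uniformly in these values. Furthermore, $W/m_0$ is the average of $D/N^\theta$ with respect to the law of $(Y,N)$ weighted by the probability density $N^\beta 1_E/m_0$. Jensen's inequality and Fubini's theorem give $\me e^{W/m_0}<\infty$, and $1/m_0\geq 2$.

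By Theorem \ref{ball}(b) and Facts 1--3,
$$\mmp_\ast\{|Z_n|\leq r\}\leq Ce^{N_0+2W}\exp\bigg(-\me(N\wedge n)+\sum_{k<n}q(\lambda_1k/2)\,\mmp\{N>k\}\bigg).$$
The variable $W$ does not depend on $n$, so the lemma follows from Fact 4.
\end{proof}

\noindent {\sc Step 4}. We now combine the two estimates.

\noindent {\sc Part (a)}. Apply Lemma \ref{upp} with $N:=\lfloor T\rfloor$. We have $\me(N\wedge n)\geq\me(T\wedge n)-1$, and the sequence $q(\lambda_1k/2)\,\mmp\{N>k\}=O(k^{-2\beta})$ is summable. This gives the upper bound, and Lemma \ref{low} gives the lower bound. Criterion \eqref{crit2} follows from Lemma \ref{dich}.

\noindent {\sc Part (b)}. Choose $\rho>1$ and an integer $k_0>\rho$ such that $\mmp\{T\geq k\}\geq\rho/k$ for $k\geq k_0$. The law on $\mn_0$ defined by $\mmp\{N\geq k\}=\rho/\max(k,k_0)$, $k\in\mn$, is stochastically smaller than that of $T$. Enlarging the probability space, we can realize $N$ so that $N\leq T$ and $(Y,N)$ is independent of $\mathcal{A}$. All moments of $N$ of order less than one are finite, and $\me(N\wedge n)\sim\rho\log n$. In particular, \eqref{crit2} fails. Since $q(x)\to 0$ as $x\to\infty$, the sum in Lemma \ref{upp} is $o(\log n)$. Therefore $\mmp\{|X_n|\leq r\}\leq n^{-\rho+o(1)}$ for every $r$, and the chain is transient. \qed

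\section{Signs can change the type: proof of Theorem \ref{sign}}\label{ex}

We take $Q:=a^{-\eta}$ with an integer-valued $\eta$, so that two large terms in \eqref{dual} can cancel exactly.

\noindent {\sc Step 1}. Construction. We define integers $K_i$ recursively, starting with $K_1:=20$. Given $K_1,\ldots,K_i$, let $N_j:=K_j^2$ and let $U_j$ be uniform on $\{N_j+1,\ldots,2N_j\}$ for $j\leq i$. Put
$$p_k^{(i)}:=\sum_{j\leq i}{\mmp\{U_j>k\}\over K_j}, \ \ \ P_i:=\prod_{k=0}^{2N_i-1}\big(1-p_k^{(i)}\big), \ \ \ K_{i+1}:=\bigg\lceil{1\over i^2P_i}\bigg\rceil.$$
Since $P_i\leq(1-1/K_i)^{N_i}\leq e^{-K_i}$ and $e^x\geq 4x^4$ for $x\geq 20$, induction gives $K_i\geq\max(20,i)$ and
\begin{equation}\label{grow}
K_{i+1}\geq 4N_i, \ \ \ i^{-2}\leq P_iK_{i+1}\leq 2i^{-2}.
\end{equation}
In particular, $\sum_{j\geq i}1/K_j\leq 2/K_i$.

Let $\eta$ have the law of $U_i$ with probability $1/K_i$, $i\in\mn$, and equal zero otherwise. Write $\pi_j:=\mmp\{\eta=j\}$, $p_k:=\mmp\{\eta>k\}\leq 1/10$ and $u_n:=\prod_{k<n}(1-p_k)$. For $2N_{i-1}\leq k<2N_i$ we have $p_k\leq 2/K_i\leq 3k^{-1/2}$, which is the required tail bound. Also
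\begin{equation}\label{pis}
\sum_{j\geq 1}j\pi_j^2\leq 2\sum_{i\geq 1}K_i^{-2}\leq 1.
\end{equation}
The difference $p_k-p_k^{(i)}$ lies in $[0,2/K_{i+1}]$, and it is at least $1/K_{i+1}$ for $k\leq N_{i+1}$. Therefore
\begin{equation}\label{un}
P_i(1-3/K_{i+1})^n\leq u_n\leq P_i\exp\big(-n/(2K_{i+1})\big) \ \ \text{for} \ 2N_i\leq n<2N_{i+1}.
\end{equation}

\noindent {\sc Step 2}. Positive innovations. By \eqref{grow} and \eqref{un}, the sum of $u_n$ over $2N_i\leq n<2N_{i+1}$ is at most $2P_iK_{i+1}\leq 4i^{-2}$. Hence $\sum_nu_n<\infty$. If $Y=Q$, the sum in \eqref{dual} dominates each of its terms. So, for every fixed $m\in\mn$,
$$\mmp\{X_n\leq a^{-m}\}\leq\prod_{k<n}(1-p_{k+m})\leq Cu_n,$$
and the chain is transient.

\noindent {\sc Step 3}. Symmetric innovations. Now $X_n\od Z_n:=\sum_{k<n}\sigma_ka^{k-\eta_k}$, where $(\sigma_k,\eta_k)_{k\in\mn_0}$ are independent copies of $(\sigma,\eta)$. Consider the event
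$$\Omega_n:=\bigg\{\sum_{k<n}\sigma_k1_{\{\eta_k-k=l\}}=0 \ \text{for all} \ l\in\mn\bigg\},$$
on which the terms with $\eta_k>k$ add up to zero. Conditionally on the positions and values of these terms, the absolute values of the other terms have a sum with mean at most $2\sum_k\me a^{k-\eta}1_{\{\eta\leq k\}}\leq 2/(1-a)$. Thus, with $r:=4/(1-a)$,
\begin{equation}\label{half}
\mmp\{|Z_n|\leq r\}\geq\mmp(\Omega_n)/2.
\end{equation}

Let $(\vartheta_l)_{l\in\mn}$ be independent and uniform on $[0,2\pi]$. Fourier inversion gives
\begin{equation}\label{four}
\mmp(\Omega_n)=u_n\,\me\prod_{k<n}(1+z_k), \ \ \text{where} \ \ z_k:={1\over 1-p_k}\sum_{l\geq 1}\pi_{k+l}\cos\vartheta_l.
\end{equation}
Note that $|z_k|\leq 1/9$. Let $n\geq 2N_i$. Put $c_l:=2/(9K_j)$ if $N_j/2<l\leq N_j$ for some $j\leq i$, and $c_l:=0$ otherwise. Denote by $\widetilde{\me}$ the expectation under the measure with density $\prod_l(1+2c_l\cos\vartheta_l)$. Under this measure the $\vartheta_l$ are independent and $\widetilde{\me}\cos\vartheta_l=c_l$. Hence
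$$\widetilde{\me}z_k\geq\sum_{l\geq 1}\pi_{k+l}c_l, \ \ \ \widetilde{\me}z_k^2\leq{1\over 9}\,\widetilde{\me}z_k+2\sum_{l\geq 1}\pi_{k+l}^2.$$
We use Jensen's inequality, the bounds $z-z^2\leq\log(1+z)\leq z$ for $|z|\leq 1/2$, and \eqref{pis}:
\begin{eqnarray*}
\log\me\prod_{k<n}(1+z_k)&\geq&\sum_{k<n}\widetilde{\me}\log(1+z_k)-\sum_{l\geq 1}\widetilde{\me}\log(1+2c_l\cos\vartheta_l)\\
&\geq&\sum_{l\geq 1}\bigg({8\over 9}\,c_l\,\mmp\{l\leq\eta<l+n\}-2c_l^2\bigg)-2.
\end{eqnarray*}
If $N_j/2<l\leq N_j$ and $j\leq i$, then $\mmp\{l\leq\eta<l+n\}\geq 1/K_j$, and the corresponding summand is at least $8/(81N_j)$. Each $j\leq i$ therefore contributes at least $4/81$. Together with \eqref{half} and \eqref{four}, this yields
$$\mmp\{|X_n|\leq r\}\geq c\,e^{4i/81}u_n \ \ \text{for} \ n\geq 2N_i.$$
By \eqref{grow} and \eqref{un}, the interval $[2N_i,K_{i+1}]$ contains at least $K_{i+1}/2$ integers $n$, and $u_n\geq cP_i$ for each of them. Consequently, with $c$ independent of $i$,
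$$\sum_{n\geq 1}\mmp\{|X_n|\leq r\}\geq c\,e^{4i/81}P_iK_{i+1}\geq c\,e^{4i/81}i^{-2}.$$
Letting $i\to\infty$ shows that the series diverges. By Lemma \ref{dich}, the chain is recurrent. \qed

\section{Appendix}

The first lemma is standard. For $d=1$ see Section 2 of \cite{ABI}, whose argument we follow.

\begin{lemma}\label{dich}
Suppose that $\|A_n\cdots A_1\|\to 0$ a.s. If $\sum_n\mmp\{|X_n|\leq r\}<\infty$ for all $r>0$, the chain is transient. Otherwise it is recurrent.
\end{lemma}

\begin{proof}
The first assertion is the Borel--Cantelli lemma. For every $m$, the chain restarted from zero at time $m$ differs from $X_n$ by $A_n\cdots A_{m+1}X_m$, which tends to zero a.s. By Kolmogorov's zero--one law, $\liminf_n|X_n|$ is a.s.\ constant. Suppose that it is infinite, and fix $r$. There is $m$ such that, with probability at least $1/2$,
$$|X_n|-r\|A_n\cdots A_1\|>r \ \ \text{for all} \ n\geq m.$$
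Hence the chain started at any point of the ball $\{|x|\leq r\}$ visits this ball more than $m$ times with probability at most $1/2$. By the strong Markov property, the number of visits exceeds $jm$ with probability at most $2^{-j}$. So its mean is finite.
\end{proof}

In the remaining two lemmas $A$ is any invertible random matrix which satisfies \eqref{mom}, and its top exponent $\gamma$ may have either sign. We write $g_k:=A_k\cdots A_1$, so that $g_k\od\Pi_k$, and $\chi(g):=\log\max(\|g\|,\|g^{-1}\|)$.

Let $\Gamma$ be the closed subsemigroup of ${\rm GL}_d(\mr)$ generated by the support of $A$. It is {\it strongly irreducible} if no finite union of nonzero proper subspaces is invariant under it. It is {\it proximal} if some sequence of scalar multiples of its elements converges to a matrix of rank one. We quote two results from \cite{BQ} (Theorem 4.9 and Lemma 4.13 there); under \eqref{mom} the first goes back to Le Page \cite{LP}.

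\noindent (I) If $\Gamma$ is strongly irreducible and proximal, there is a continuous function $\psi$ on the unit sphere such that $\me\big(\log|Av|+\psi(Av/|Av|)\big)-\psi(v)=\gamma$ for all unit vectors $v$.

\noindent (II) If $\Gamma$ is strongly irreducible, there are $p\in\mn$ and a subquotient of $\wedge^p\mr^d$ on which $\Gamma$ acts strongly irreducibly and proximally. This action $\pi$ satisfies $c\|g\|^p\leq\|\pi(g)\|\leq\|g\|^p$ for all $g\in\Gamma$.

The term moderate was defined in Step 1 of Section \ref{pr}.

\begin{lemma}\label{norm}
The variables $\log\|\Pi_k\|-\gamma k$, $0\leq k\leq N$, are moderate. If $F$ is a nonzero proper invariant subspace, then $\gamma$ is the larger of the top exponents on $F$ and on $\mr^d/F$.
\end{lemma}

\begin{proof}
We use induction on $d$. Dimension one is included in the first case.

\noindent {\sc Case 1: $\Gamma$ is strongly irreducible}. By (II), we may assume that $\Gamma$ is also proximal. Let $v$ be a unit vector. By (I), $\log|g_kv|-\gamma k$ differs by a bounded amount from a martingale whose $i$th increment is at most $\chi(A_i)+C$ in absolute value. Hence it is moderate. For the standard basis $(e_i)$ we have $\max_i|g_ke_i|\leq\|g_k\|\leq\sqrt{d}\max_i|g_ke_i|$, and the assertion follows.

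\noindent {\sc Case 2: there is a nonzero proper invariant subspace $F$}. In an orthonormal basis adapted to $F$, the matrix $A_i$ is block triangular, with diagonal blocks $B_i$, $B_i^\prime$ and off-diagonal block $H_i$. Both diagonal blocks satisfy \eqref{mom}. Let $\bar{\gamma}$ be the larger of their top exponents. The diagonal blocks of $\Pi_k$ are $B_1\cdots B_k$ and $B_1^\prime\cdots B_k^\prime$, and the off-diagonal block is
$$\sum_{i=1}^kB_1\cdots B_{i-1}H_iB^\prime_{i+1}\cdots B^\prime_k.$$
For each product of consecutive $B_i$, or of consecutive $B_i^\prime$, with indices at most $N$, consider the deviation of its logarithmic norm from its length times the corresponding exponent. Let $\Delta$ be the largest absolute value of these deviations. By the induction hypothesis, $\Delta$ is moderate. We have
$$-\Delta\leq\log\|\Pi_k\|-\bar{\gamma}k\leq 2\Delta+|\bar{\gamma}|+\log(N+2)+\max_{i\leq N}\chi(A_i).$$
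So $\log\|\Pi_k\|-\bar{\gamma}k$ is moderate. Taking $k=N\to\infty$ shows that $\gamma=\bar{\gamma}$.

\noindent {\sc Case 3: $\Gamma$ is irreducible but not strongly irreducible}. Take an invariant finite union of nonzero proper subspaces. Those of maximal dimension are permuted by every element of $\Gamma$, and the permutations induced by $(\Pi_k)$ form a random walk on a finite group. Let $0=\tau_0<\tau_1<\ldots$ be the times at which this walk is at the identity. Then $\tau_1$ has an exponential moment. For small $s>0$,
$$\me e^{s\chi(\Pi_{\tau_1})}\leq\sum_{k\geq 1}\big(\me e^{2s\chi(A)}\big)^{k/2}\,\mmp\{\tau_1=k\}^{1/2}<\infty.$$
The matrix $\Pi_{\tau_1}$ has a nonzero proper invariant subspace, so Case 2 applies to it. Denote its top exponent by $\gamma^\prime$.

For $k\leq N$ put $j:=\lfloor k/\me\tau_1\rfloor$. Both $\log\|\Pi_{\tau_j}\|-\gamma^\prime j$ and $\tau_j-k$ are moderate. For $t\geq 1$, on the event $\{|\tau_j-k|\leq t\}$,
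$$\big|\log\|\Pi_k\|-\log\|\Pi_{\tau_j}\|\big|\leq\sum_{i\geq 1:\,|i-k|\leq t}\chi(A_i).$$
For a suitable $C$, the last sum exceeds $Ct$ with probability at most $e^{-ct}$. Thus $\log\|\Pi_k\|-k\gamma^\prime/\me\tau_1$ is moderate, and necessarily $\gamma=\gamma^\prime/\me\tau_1$.
\end{proof}

\begin{lemma}\label{vect}
Let $\alpha\in\mr$, and suppose that $\lim_kk^{-1}\log|g_kv|\geq\alpha$ a.s.\ for each $v\neq 0$. Then the variables $(\alpha k-\log|\Pi_kv|)^+$, where $0\leq k\leq N$ and $|v|=1$, are moderate.
\end{lemma}

\begin{proof}
We first show that, for every $\alpha^\prime<\alpha$,
\begin{equation}\label{ld}
\sup_{|v|=1}\mmp\{|g_lv|<e^{\alpha^\prime l}\}\leq Ce^{-cl}, \ \ l\in\mn.
\end{equation}
The argument uses stationary measures, as in \cite{FK}. Fix $\alpha^{\prime\prime}\in(\alpha^\prime,\alpha)$, and assume that for each $m$ there is a unit vector $v_m$ with $\me\log|g_mv_m|<\alpha^{\prime\prime}m$. Average the laws of $g_iv_m/|g_iv_m|$ over $0\leq i<m$. Any weak limit point $\nu$ of these averages is stationary for the chain on the sphere, and $\int\me\log|Av|\,\nu({\rm d}v)\leq\alpha^{\prime\prime}$. By stationarity, this integral equals $\int m^{-1}\me\log|g_mv|\,\nu({\rm d}v)$ for every $m$. The latter has limit at least $\alpha$, because $m^{-1}|\log|g_mv||$ is dominated by the uniformly integrable variables $m^{-1}\sum_{i\leq m}\chi(A_i)$. This is a contradiction.

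So there is $m$ such that $\me\log|g_mv|\geq\alpha^{\prime\prime}m$ for all unit $v$. Now split $\log|g_lv|$ into its increments over $\lfloor l/m\rfloor$ blocks of length $m$ and a remainder. The increments have conditional means at least $\alpha^{\prime\prime}m$. They and the remainder have uniformly bounded conditional exponential moments. Bernstein's inequality gives \eqref{ld}.

Let $\gamma_1\geq\ldots\geq\gamma_d$ be the Lyapunov exponents, so that $\gamma_1+\ldots+\gamma_i$ is the top exponent of $\wedge^iA$. By Lemma \ref{norm} applied to the exterior powers, the variable
$$\Delta:=\max_{1\leq i\leq d}\ \max_{0\leq l<k\leq N}\big|\log\|\wedge^i(A_k\cdots A_{l+1})\|-(\gamma_1+\ldots+\gamma_i)(k-l)\big|$$
is moderate. Fix $k\leq N$. The singular values $s_1\geq\ldots\geq s_d$ of $g_k$ satisfy
\begin{equation}\label{sing}
s_i\geq e^{\gamma_ik-2\Delta}, \ \ 1\leq i\leq d.
\end{equation}
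Let $p$ be the number of indices $i$ with $\gamma_i\geq\alpha$. Then $p\geq 1$. If $p=d$, the lemma follows from \eqref{sing}, so we assume that $p<d$.

Choose orthonormal bases $(x_i)$ and $(y_i)$ with $g_kx_i=s_iy_i$, and let $U$ be the span of $x_1,\ldots,x_p$. Take $l\leq k$ and write $g_k=g^\prime g_l$, where $g^\prime:=A_k\cdots A_{l+1}$. Let $w\in U^\perp$ be a unit vector, and put $z:=g_lw$ and $y_i^\prime:=(g^\prime)^\top y_i$. For $i,j\leq p$ we have $\langle y_i^\prime,z\rangle=0$ and $\langle y_i^\prime,g_lx_j\rangle=s_i1_{\{i=j\}}$. Therefore
\begin{eqnarray*}
\|\wedge^pg_k\|\,|z|^2&=&\big\langle y_1^\prime\wedge\ldots\wedge y_p^\prime\wedge z,\ g_lx_1\wedge\ldots\wedge g_lx_p\wedge g_lw\big\rangle\\
&\leq&\|\wedge^pg^\prime\|\,|z|\,\|\wedge^{p+1}g_l\|,
\end{eqnarray*}
which gives $|g_lw|\leq\exp(\gamma_{p+1}l+3\Delta)$. If $v_U$ is the orthogonal projection of the unit vector $v$ onto $U$, this bound and \eqref{sing} yield
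\begin{equation}\label{two}
|g_lv|\leq e^{\gamma_1l+\Delta}|v_U|+e^{\gamma_{p+1}l+3\Delta} \ \ \text{and} \ \ |g_kv|\geq e^{\alpha k-2\Delta}|v_U|.
\end{equation}

Put $\alpha^\prime:=(\alpha+\gamma_{p+1})/2$. Given $t\in[1,N]$, let $l:=\lceil 4t/(\alpha^\prime-\gamma_{p+1})\rceil$, and suppose that $\Delta\leq t$. If $l>k$, then \eqref{sing} gives
$$\log|g_kv|\geq\gamma_dk-2t\geq\alpha k-Ct.$$
If $l\leq k$ and $|g_lv|\geq e^{\alpha^\prime l}$, the first inequality in \eqref{two} gives $|v_U|\geq(1-e^{-1})e^{(\alpha^\prime-\gamma_1)l-t}$. The second one then gives $\log|g_kv|\geq\alpha k-Ct$ again. By \eqref{ld},
$$\mmp\{\alpha k-\log|g_kv|>Ct\}\leq\mmp\{\Delta>t\}+Ce^{-ct}, \ \ 1\leq t\leq N,$$
and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABI} G. Alsmeyer, D. Buraczewski and A. Iksanov, Null recurrence and transience of random difference equations in the contractive case. {\it J. Appl. Probab.} {\bf 54} (2017), 1089--1110.

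\bibitem{AI} G. Alsmeyer and A. Iksanov, Recurrence and transience of random difference equations in the critical case. arXiv:2105.04994.

\bibitem{ABP} R. Aoun, S. Brofferio and M. Peign\'{e}, Recurrence of multidimensional affine recursions in the critical case. arXiv:2408.03853.

\bibitem{Az} K. Azuma, Weighted sums of certain dependent random variables. {\it T\^{o}hoku Math. J.} {\bf 19} (1967), 357--367.

\bibitem{BBE} M. Babillot, P. Bougerol and L. Elie, The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case. {\it Ann. Probab.} {\bf 25} (1997), 478--493.

\bibitem{BQ} Y. Benoist and J.-F. Quint, Central limit theorem for linear groups. {\it Ann. Probab.} {\bf 44} (2016), 1308--1340.

\bibitem{BP} P. Bougerol and N. Picard, Strict stationarity of generalized autoregressive processes. {\it Ann. Probab.} {\bf 20} (1992), 1714--1730.

\bibitem{Ess} C. G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function. {\it Z. Wahrsch. Verw. Gebiete} {\bf 5} (1966), 210--216.

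\bibitem{FK} H. Furstenberg and Y. Kifer, Random matrix products and measures on projective spaces. {\it Israel J. Math.} {\bf 46} (1983), 12--32.

\bibitem{GM} C. M. Goldie and R. A. Maller, Stability of perpetuities. {\it Ann. Probab.} {\bf 28} (2000), 1195--1218.

\bibitem{Hen} H. Hennion, Loi des grands nombres et perturbations pour des produits r\'{e}ductibles de matrices al\'{e}atoires ind\'{e}pendantes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 67} (1984), 265--278.

\bibitem{Iks} A. Iksanov, On the number of empty boxes in the Bernoulli sieve II. {\it Stochastic Process. Appl.} {\bf 122} (2012), 2701--2729.

\bibitem{Kel} H. G. Kellerer, Ergodic behaviour of affine recursions I: criteria for recurrence and transience. Technical report, Universit\"{a}t M\"{u}nchen, 1992.

\bibitem{LP} \'{E}. Le Page, Th\'{e}or\`{e}mes limites pour les produits de matrices al\'{e}atoires. In: {\it Probability Measures on Groups}, Lecture Notes in Math. {\bf 928}, Springer, 1982, 258--303.

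\bibitem{SWY} K. Sato, T. Watanabe and M. Yamazato, Recurrence conditions for multidimensional processes of Ornstein--Uhlenbeck type. {\it J. Math. Soc. Japan} {\bf 46} (1994), 245--265.

\bibitem{Shi} T. Shiga, A recurrence criterion for Markov processes of Ornstein--Uhlenbeck type. {\it Probab. Theory Related Fields} {\bf 85} (1990), 425--447.

\bibitem{TV} T. Tao and V. Vu, {\it Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Wat} T. Watanabe, Sato's conjecture on recurrence conditions for multidimensional processes of Ornstein--Uhlenbeck type. {\it J. Math. Soc. Japan} {\bf 50} (1998), 155--168.

\bibitem{ZG} A. Zeevi and P. W. Glynn, Recurrence properties of autoregressive processes with super-heavy-tailed innovations. {\it J. Appl. Probab.} {\bf 41} (2004), 639--653.

\bibitem{Zer} M. P. W. Zerner, Recurrence and transience of contractive autoregressive processes and related Markov chains. {\it Electron. J. Probab.} {\bf 23} (2018), paper no. 27. arXiv:1608.01394.

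\end{thebibliography}

\end{document}
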